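\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem*{UnnumberedTheorem}{Theorem}
\newtheorem*{Problem}{Problem}

\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}

\title{Simultaneous Quadratic Non-residues with Arbitrary Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $p$ is a large prime and $a,b$ are distinct residues modulo $p$, then the pair of Legendre symbols
\[\lr{\lr{\frac{x+a}{p}},\lr{\frac{x+b}{p}}}\]
takes each of the four values $(\pm1,\pm1)$ in every interval of length $p^{1/3+\eps}$. In particular, the least $x$ for which $x+a$ and $x+b$ are both non-residues is $o(\sqrt p)$, uniformly in $a$ and $b$. This solves a problem of Shparlinski.
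\end{abstract}

\maketitle

\section{Introduction}

Many questions about the distribution of quadratic residues come down to showing that two or more Legendre symbols behave independently. Let $p$ be an odd prime, let $\chi$ be the Legendre symbol on the field $\FF_p$, and let $a,b\in\FF_p$ be distinct. Given signs $\sigma_1,\sigma_2\in\{\pm1\}$, we say that $x$ has the \emph{pattern} $(\sigma_1,\sigma_2)$ if
\[\chi(x+a)=\sigma_1\quad\text{and}\quad\chi(x+b)=\sigma_2.\]
The number of $x$ with this pattern in an interval $I$ of $N\leq p$ integers is
\[\frac14\sum_{x\in I}(1+\sigma_1\chi(x+a))(1+\sigma_2\chi(x+b))+O(1).\]
On expanding the product we find the expected main term $N/4$, two sums with linear arguments, and the sum
\begin{equation}\label{quadratic}
\sum_{x\in I}\chi((x+a)(x+b)).
\end{equation}
Burgess' estimate \cite{Bu1} disposes of the linear sums once $N>p^{1/4+\eps}$. For (\ref{quadratic}), completion and Weil's bound give $O(\sqrt p\log p)$. The logarithm can be removed by smoothing, so all four patterns appear when $N$ is a large multiple of $\sqrt p$. The following problem, recorded in Chang's survey \cite{Ch}, asks for any improvement on this order of magnitude.

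\begin{Problem}[Shparlinski]
Prove that the least positive integer $x$ for which $x+a$ and $x+b$ are both quadratic non-residues is $o(\sqrt p)$, uniformly in $a\neq b$.
\end{Problem}

The difficulty lies in the uniformity. For a fixed square-free polynomial with rational roots, Burgess \cite{Bu2} found both residues and non-residues among its values on intervals of length $p^{1/4+\eps}$. Hildebrand \cite{Hi} showed that the least pair of consecutive non-residues is $O_\eps(p^{1/(4\sqrt e)+\eps})$. In these results the shifts are small. For arbitrary shifts, the dilations which drive Burgess' method change the difference $b-a$, and the method no longer gains on completion.

There is also a structural obstacle. In the field of $q=p^2$ elements, the subfield $\FF_p$ has size $\sqrt q$, is closed under addition, and consists of squares. If $a$ and $b$ belong to it, then only one pattern occurs there. So Weil's bound and the additive closure of an interval cannot solve the problem by themselves.

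For a linear argument, this obstacle has been overcome with Stepanov's method \cite{St}. Hanson and Petridis \cite{HP} gained a constant factor over the square-root bound for sumsets contained in the quadratic residues. Very recently Cochrane \cite{Co} improved the exponent.

\begin{UnnumberedTheorem}[Cochrane]
If $A,B\subset\FF_p$ and $|A|,|B|\geq 10p^{2/5}$, then
\[\left|\sum_{\alpha\in A}\sum_{\beta\in B}\chi(\alpha+\beta)\right|<|A||B|.\]
\end{UnnumberedTheorem}

\noindent This does not apply to Shparlinski's problem, for two reasons. The argument in (\ref{quadratic}) is quadratic, and the absence of one pattern only forces the summand to be constant outside of an exceptional set. In this article we deal with both points, and we do so at a smaller exponent. Our main result is the following.

\begin{Theorem}\label{Intervals}
Let $\eps>0$ and let $p$ be sufficiently large in terms of $\eps$. Let $a,b\in\FF_p$ be distinct, and let $I$ be an interval of $N$ integers with $p^{1/3+\eps}\leq N\leq p$. Then for each of the four patterns, the number of $x\in I$ having that pattern is
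\[\gg_\eps N\min\lr{1,\frac{N^2}{p}}^{\eps}.\]
\end{Theorem}

\begin{Corollary}
For $p$ sufficiently large in terms of $\eps$, and any distinct $a,b\in\FF_p$, there is a positive integer $x\leq p^{1/3+\eps}$ such that $x+a$ and $x+b$ are both quadratic non-residues.
\end{Corollary}

At the scale $\sqrt p$, the interval can be replaced with a sum of three arbitrary sets.

\begin{Theorem}\label{Ternary}
Let $\eps>0$ and $0<\delta\leq1$, and let $p$ be sufficiently large in terms of $\eps$ and $\delta$. Let $a,b\in\FF_p$ be distinct, and let $A,B,C\subset\FF_p$ have at least $\delta\sqrt p$ elements each. Then for each of the four patterns, there are $\gg_\eps\delta^\eps|A||B||C|$ triples $(\alpha,\beta,\gamma)\in A\times B\times C$ such that $\alpha+\beta+\gamma$ has that pattern.
\end{Theorem}

These are lower bounds only. We do not prove that each pattern has frequency $1/4+o(1)$, and we do not treat patterns with three or more shifts. Both theorems are deduced from the following estimate, which shows that the summand in (\ref{quadratic}) cannot be nearly constant on a sumset.

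\begin{Theorem}\label{Binary}
For each integer $k\geq2$ there is a $\kappa>0$ with the following property. Let $n$ be an integer with $\kappa^{-1}p^{k/(3k-1)}\leq n\leq\sqrt p$, and let $A,B\subset\FF_p$ have at least $n$ elements each. Then for distinct $a,b\in\FF_p$ and either sign $\sigma$, the number of $(\alpha,\beta)\in A\times B$ with
\[\chi((\alpha+\beta+a)(\alpha+\beta+b))=\sigma\]
is $\gg_k(n^2/p)^{1/(k-1)}|A||B|$.
\end{Theorem}

Several ideas in the proof of Theorem \ref{Binary} are Cochrane's. He works with products of two shifted powers, weights them by monomials in the shifts, and observes that each differentiation then adds few dimensions. He also multiplies and differentiates one relation to obtain a relation of low degree, which he excludes with a Wronskian bound of Guruswami and Kopparty \cite{GK}. We use all of these devices. His proof of non-vanishing rests on explicit formulas for a product of two powers of linear polynomials. We need $k$ powers of quadratics, and our substitute is Proposition \ref{Zero}, which is proved by induction on $k$ using the indicial polynomial of a differential operator.

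\section{Background}

We use two estimates for character sums with a linear argument. The first is from \cite{Bu1}; see also Chapter 12 of \cite{IK}. The second is Theorem 1 of \cite{H}, and is needed only for Theorem \ref{Ternary}.

\begin{Theorem}[Burgess]\label{Burgess}
For any interval $I$ of $N$ integers and any integer $r\geq1$,
\[\sum_{x\in I}\chi(x)\ll_r N^{1-1/r}p^{(r+1)/4r^2}\log p.\]
\end{Theorem}

\begin{Theorem}[Hanson]\label{Hanson}
Fix $\delta>0$. As $p\to\infty$, uniformly over sets $A,B,C\subset\FF_p$ with at least $\delta\sqrt p$ elements each,
\[\sum_{\alpha\in A}\sum_{\beta\in B}\sum_{\gamma\in C}\chi(\alpha+\beta+\gamma)=o(|A||B||C|).\]
\end{Theorem}

Everything else is linear algebra over $\FF_p$ and over the field $K=\FF_p(y)$. We write $\partial=d/dy$. The \emph{$J$-jet} of a vector $G\in K^m$ is
\[(G,\partial G,\ldots,\partial^{J-1}G)\in K^{Jm}.\]

The next lemma is the case of the Guruswami--Kopparty bound used in \cite{Co}. We include the short proof.

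\begin{Lemma}\label{Wronskian}
Let $q\in\FF_p[y,u]$ be non-zero, with $\deg_yq\leq E<p$ and $\deg_uq<L$. Let $A\subset\FF_p$ and $S\geq L$, and suppose that $(y+\alpha)^S$ divides $q(y,\alpha)$ for each $\alpha\in A$. Then
\[(|A|-L)(S-L)\leq LE.\]
\end{Lemma}
\begin{proof}
The coefficients of the powers of $u$ in $q$ span a subspace $U$ of $\FF_p[y]$ of some dimension $s\leq L$. Choose a basis of $U$ with distinct degrees. These degrees are distinct modulo $p$, so the Wronskian of the basis is non-zero, its leading coefficient being a non-zero multiple of their Vandermonde determinant. Its degree is at most $LE$.

For all but at most $L$ elements $\alpha\in A$, the polynomial $q(y,\alpha)\in U$ is non-zero and so belongs to a basis of $U$. A change of basis multiplies the Wronskian by a non-zero constant. Hence $(y+\alpha)^{S-L}$ divides the Wronskian for each such $\alpha$.
\end{proof}

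The following is a vector form of the usual lower bound for the weight of a Weierstrass point, for which see \cite{SV}.

\begin{Lemma}\label{Weight}
Let $G_1,\ldots,G_{2Sm}\in\FF_p[y]^m$, and suppose that the determinant $\Delta$ of their $2S$-jets is non-zero. Let $x=y+\alpha$ with $\alpha\in\FF_p$, and let $d$ be the codimension of the $\FF_p$-span of the $G_i$ in $(\FF_p[x]/(x^S))^m$. Then $x^{Sd}$ divides $\Delta$.
\end{Lemma}
\begin{proof}
Let $d_l$ be the corresponding codimension modulo $x^l$. Then $d_l$ is non-decreasing and $d_S=d$. The $G_i$ are independent over $\FF_p$, so the elements of their span which are divisible by $x^l$ form a space of dimension $(2S-l)m+d_l$. Pass to a basis adapted to this chain of subspaces, and let $\nu_i$ be the order at $x=0$ of its $i$'th member. Then
\[\sum_i\nu_i\geq\sum_{l=1}^{2S}\lr{(2S-l)m+d_l}\geq m\sum_{j=0}^{2S-1}j+Sd.\]
Differentiating $j$ times lowers the order by at most $j$, and there are $m$ columns for each $j<2S$. So every term in the expansion of the determinant has order at least $Sd$.
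\end{proof}

Our last lemma is the classical argument with the indicial polynomial, in a range where it survives in characteristic $p$.

\begin{Lemma}\label{Indicial}
Let $x=y+\alpha$ with $\alpha\in\FF_p$, and let $q_0,\ldots,q_d\in\FF_p[x]^m$. Suppose that $d\leq T$, that $S\geq1$ and $T+S\leq p$, and that
\[\sum_{j=0}^dq_j\cdot\partial^j(x^TG)=0\]
for all $G$ in a subspace of $\FF_p[x]^m$ which maps onto $(\FF_p[x]/(x^S))^m$. Then $x^S$ divides $q_d$.
\end{Lemma}
\begin{proof}
Suppose not. Write $q_j=\sum_lq_{j,l}x^l$ with $q_{j,l}\in\FF_p^m$, and let $w$ be the largest value of $j-l$ for which $q_{j,l}\neq0$. Then $d-S<w\leq d$. The vector of polynomials
\[\Phi(z)=\sum_{j=\max(w,0)}^dq_{j,j-w}\,z(z-1)\cdots(z-j+1)\]
is non-zero, has degree at most $d$, and vanishes at each integer $z$ with $0\leq z<w$.

Given $0\leq i<S$ and $v\in\FF_p^m$, choose $G$ in our subspace with $G\equiv x^iv$ modulo $x^S$. The coefficient of $x^{T+i-w}$ in the assumed identity is $\Phi(T+i)\cdot v$. Hence $\Phi$ also vanishes at $T,\ldots,T+S-1$. Since $w\leq T$ and $T+S\leq p$, all of these zeros are distinct modulo $p$. There are at least $w+S>d$ of them, which is impossible.
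\end{proof}

\section{Products of shifted powers}\label{Products}

Throughout this section and the next, $f(X)=X(X+h)$ with $h\in\FF_p^\times$, and $T$ is an integer with $p/4\leq T\leq3p/4$. For $\bu=(u_1,\ldots,u_k)$ we put
\[P(y,\bu)=f(y+u_1)\cdots f(y+u_k).\]
Given a positive integer $L$, let $\be$ range over $\{0,\ldots,L-1\}^k$, and for $\ba\in\FF_p^k$ and $i\geq0$ define
\[G_{\ba,i}=y^iP(y,\ba)^T(\ba^{\be})_{\be}\in\FF_p[y]^{L^k}.\]
If $|A|=n$, there are $Dn^k$ such vectors with $\ba\in A^k$ and $0\leq i<D$. Their $J$-jets can therefore span $K^{JL^k}$ only if $J\leq D(n/L)^k$. We also need $J\leq p$, because $\partial^p=0$ on $K$. Up to a constant, these two conditions are sufficient.

\begin{Proposition}\label{Zero}
For each $k\geq0$ there is a constant $Q_k\geq1$ with the following property. Let $A\subset\FF_p$ have $n$ elements, and let $D,J,L$ be positive integers with
\[Q_kL\leq\min(n,D),\qquad Q_kJ\leq\min\lr{p,D(n/L)^k}.\]
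Then the $J$-jets of the vectors $G_{\ba,i}$, with $\ba\in A^k$ and $0\leq i<D$, span $K^{JL^k}$.
\end{Proposition}

If the jets fail to span, there is a non-zero formal expression
\begin{equation}\label{operator}
\Lambda=\sum_{j<J}q_j(y,\bu)\partial^j,\qquad q_j\in K[\bu],
\end{equation}
of degree less than $L$ in each of $u_1,\ldots,u_k$, such that
\begin{equation}\label{kill}
\sum_jq_j(y,\ba)\partial^j\lr{y^iP(y,\ba)^T}=0\qquad(\ba\in A^k,\ 0\leq i<D).
\end{equation}
We call an operator satisfying (\ref{kill}), of any order and degree, an \emph{annihilator}. The plan is to find an annihilator of small degree in $y$, set $u_k=\alpha$, and look near the point $y=-\alpha$. The remaining $k-1$ factors supply almost all Taylor expansions there, so the leading coefficient should vanish to high order by Lemma \ref{Indicial}. Lemma \ref{Wronskian} does not allow this for many $\alpha$.

We will clear denominators by means of the following remark. If $g$ and $\pi$ are non-zero polynomials and $\pi$ vanishes at every root of $g$, then for $j\leq l$,
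\begin{equation}\label{clear}
\pi^lg^{-1}\partial^jg\ \text{ is a polynomial of degree at most }l\deg\pi.
\end{equation}
Indeed, $g^{-1}\partial^jg$ has poles of order at most $j$ at the roots of $g$, and it has no pole at infinity.

\begin{proof}[Proof of Proposition \ref{Zero}]
Suppose that $\Lambda$ is a non-zero annihilator as in (\ref{operator}). Assume first that $J\leq D$. For fixed $\ba\in A^k$, conjugating by $P(y,\ba)^T$ gives an operator of order less than $J\leq p$ which kills $1,y,\ldots,y^{J-1}$. Such an operator has all coefficients zero. Thus every $q_j$ vanishes on $A^k$, and since $L\leq n$ this forces $\Lambda=0$, a contradiction. In particular, the case $k=0$ holds with $Q_0=1$.

Now let $k\geq1$, assume the result for $k-1$, and take $Q=Q_k$ sufficiently large in terms of $k$ and $Q_{k-1}$. We may assume that $J>D$, so that both $J$ and $n$ are at least $QL$. Put
\[E=2^{k+3}(2k+1)J,\qquad S=2L+1+\lfloor16EL/n\rfloor.\]
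Since $S\ll_kL+JL/n$, the hypotheses give
\begin{equation}\label{Ssmall}
S\ll_kQ^{-1}\min\lr{p,\ D(n/L)^{k-1},\ JL}.
\end{equation}
As $Q$ is large, we have $E<p$, $2J\leq T$ and $T+S\leq p$.

\emph{Step 1: annihilators of small degree.} Consider the $K$-space of operators of order less than $2J$ and of degree less than $2L$ in each of $u_1,\ldots,u_k$. It has dimension $N_0=2^{k+1}JL^k$. It contains the $JL^k$ annihilators $\bu^{\be}\partial^l\Lambda$ with $\be\in\{0,\ldots,L-1\}^k$ and $0\leq l<J$. These are independent over $K$, as one sees from the highest power of $\partial$ in a linear combination. So on this space the system (\ref{kill}) is equivalent to at most $N_0-JL^k$ of its equations.

Restrict to operators whose coefficients are polynomials of degree less than $E$ in $y$. These form an $\FF_p$-space of dimension $N_0E$. By (\ref{clear}) with $\pi=yP(y,\ba)$ and $l=2J$, each equation in (\ref{kill}) amounts to at most $E+(4k+2)J$ linear conditions over $\FF_p$. The annihilators among these operators therefore form an $\FF_p$-space $\mathcal A$ with
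\begin{equation}\label{many}
\dim\mathcal A\geq JL^kE-(4k+2)JN_0=\frac12JL^kE.
\end{equation}

\emph{Step 2: expansions at the points $-\alpha$.} Choose $A_2\subset A$ with $\lfloor n/3\rfloor$ elements, and let
\[A_1=A\setminus\lr{\{0\}\cup A_2\cup(A_2+h)}.\]
Both sets have at least $n/4$ elements. For $\alpha\in A_1$ and $\ba'\in A_2^{k-1}$, the polynomial $yP(y,\ba')$ does not vanish at $y=-\alpha$.

By (\ref{Ssmall}), we can apply the inductive hypothesis with $A_2$, $2L$ and $2S$ in place of $A$, $L$ and $J$. Writing $m=(2L)^{k-1}$, we obtain $2Sm$ vectors $G_{\ba',i}\in\FF_p[y]^m$, with $\ba'\in A_2^{k-1}$ and $i<D$, whose $2S$-jets have non-zero determinant. Let $\mathcal G$ be their span over $\FF_p$, and let $d_\alpha$ be the codimension of its image modulo $(y+\alpha)^S$.

Multiply the row belonging to $G_{\ba',i}$ by
\[\frac{(yP(y,\ba'))^{2S}}{y^iP(y,\ba')^T}.\]
This does not change the order of the determinant at $y=-\alpha$ for $\alpha\in A_1$. By (\ref{clear}), the entries become polynomials of degree at most $4kS$, so the new determinant has degree at most $8kS^2m$. Lemma \ref{Weight} now gives
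\begin{equation}\label{defect}
\sum_{\alpha\in A_1}d_\alpha\leq8kSm.
\end{equation}

\emph{Step 3: supplying the missing expansions.} Given an operator $\sum_jq_j\partial^j$ in $\mathcal A$ and $\alpha\in A_1$, let $q_j^{(\alpha)}\in\FF_p[y]^m$ be the vector of coefficients of $q_j(y,u_1,\ldots,u_{k-1},\alpha)$ with respect to the monomials in $u_1,\ldots,u_{k-1}$. By (\ref{kill}),
\begin{equation}\label{local}
\sum_jq_j^{(\alpha)}\cdot\partial^j\lr{f(y+\alpha)^TG}=0
\end{equation}
for all $G\in\mathcal G$.

For each $\alpha\in A_1$, choose $d_\alpha$ vectors which, together with $\mathcal G$, span $(\FF_p[y]/((y+\alpha)^S))^m$. We may take each of them to be a power of $y+\alpha$ times a coordinate vector. We require (\ref{local}) for these vectors as well. By (\ref{clear}) with $\pi=f(y+\alpha)$, each costs at most $E+4J\leq2E$ linear conditions over $\FF_p$. By (\ref{defect}) and (\ref{Ssmall}), the total number of new conditions is at most
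\[16kSmE\ll_kQ^{-1}JL^kE.\]
In view of (\ref{many}), some non-zero operator $\sum_jq_j\partial^j$ in $\mathcal A$ satisfies all of them. Let $d<2J$ be its order.

\emph{Step 4: the leading coefficient.} Let $\alpha\in A_1$ and $x=y+\alpha$. Then $f(y+\alpha)^T=x^T(x+h)^T$, and $(x+h)^T$ is a unit modulo $x^S$ because $h\neq0$. So Lemma \ref{Indicial} applies, and $(y+\alpha)^S$ divides $q_d^{(\alpha)}$.

Let $q(y,u_k)$ be a non-zero coefficient of $q_d$ with respect to the monomials in $u_1,\ldots,u_{k-1}$. It has degree less than $E$ in $y$ and less than $2L$ in $u_k$, and $(y+\alpha)^S$ divides $q(y,\alpha)$ for every $\alpha\in A_1$. By Lemma \ref{Wronskian},
\[(|A_1|-2L)(S-2L)\leq2LE.\]
But $|A_1|-2L\geq n/8$ and $S-2L>16EL/n$. This contradiction completes the induction.
\end{proof}

\section{Binary sums}\label{BinarySection}

Proposition \ref{Zero} shows that the vectors $G_{\ba,i}$ span a large space. We now show that this space would be small if $\chi(f(\alpha+\beta))$ were nearly constant on $A\times B$. In that case a few linear conditions would force a combination of the $G_{\ba,i}$ to vanish to high order, in nearly all coordinates, at many points of $B$. The next lemma explains why few conditions suffice. We put $t=(p-1)/2$.

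\begin{Lemma}\label{Growth}
Let $A\subset\FF_p$, $L\geq2$ and $M\geq1$. The vectors
\[\lr{\ba^{\be}\,\partial^jP(y,\ba)^{-t}}_{\ba\in A^k},\qquad\be\in\{0,\ldots,L-1\}^k,\quad0\leq j<M,\]
span a $K$-space of dimension at most $L^k+2kML^{k-1}$.
\end{Lemma}
\begin{proof}
Let $W_l$ be the span of the vectors with $j\leq l$, so that $\dim W_0\leq L^k$. By the product rule, $\partial$ induces a $K$-linear map of $W_l/W_{l-1}$ onto $W_{l+1}/W_l$ for each $l\geq1$. So it suffices to show that $\dim W_1/W_0\leq2kL^{k-1}$.

Let $w$ range over the polynomials in $K[\bu]$ of degree less than $L$ in each variable. Evaluating $\partial(wP^{-t})$ on $A^k$ gives a $K$-linear map from this space onto $W_1/W_0$. If $w=Pw_0$, where $w_0$ has degree less than $L-2$ in each variable, then
\[\partial(wP^{-t})=\lr{(1-t)w_0\,\partial P+P\,\partial w_0}P^{-t},\]
and this evaluates to an element of $W_0$. Thus $\dim W_1/W_0\leq L^k-(L-2)^k\leq2kL^{k-1}$.
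\end{proof}

\begin{proof}[Proof of Theorem \ref{Binary}]
By averaging over subsets, we may assume that $|A|=|B|=n$. After translating $A$ by $a$ and putting $h=b-a$, we are counting the pairs with $\chi(f(\alpha+\beta))=\sigma$. Call a pair $(\alpha,\beta)\in A\times B$ \emph{exceptional} if $\chi(f(\alpha+\beta))\neq-\sigma$, and let $R$ be the number of exceptional pairs. At most $2n$ pairs have $f(\alpha+\beta)=0$, so the count we want is at least $R-2n$. Let $B'$ be the set of $\beta\in B$ lying in at most $r=2R/n$ exceptional pairs. Then $|B'|\geq n/2$.

Let $\kappa$ be small in terms of $k$. Until it is fixed below, implied constants do not depend on it. Put
\[\lambda=\lr{\frac{\kappa n^2}{p}}^{1/(k-1)},\qquad L=\lfloor\lambda n\rfloor,\qquad D=\lceil\lambda^kp\rceil,\qquad M=\left\lceil\frac{8kp}{n}\right\rceil,\]
and $T=t+M$. The bounds on $n$ give $\lambda\leq\kappa^{1/(k-1)}$, $\lambda^kn\geq1$ and $n\geq\kappa^{-1}$. It follows that $p/4\leq T\leq3p/4$, that $L\geq\lambda n/2\geq\sqrt n/2$, and that
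\[Q_kL\leq n\leq p/n\leq D\leq p,\qquad L\leq M\ll_kD,\qquad D(n/L)^k\geq p.\]
Since $\lambda^kp=\kappa\lambda n^2$, we also have
\begin{equation}\label{MD}
MD\ll_k\kappa pL.
\end{equation}

Let $\mathcal C$ be the $\FF_p$-space of families $c=(c_{\ba})_{\ba\in A^k}$ of polynomials in $y$ of degree less than $D$. For $c\in\mathcal C$ put
\[F_c=\sum_{\ba\in A^k}c_{\ba}(y)P(y,\ba)^T(\ba^{\be})_{\be}\in\FF_p[y]^{L^k}.\]
The entries of $F_c$ have degree less than $D+2kT\leq2kp$. The space $V=\{F_c:c\in\mathcal C\}$ is the $\FF_p$-span of the vectors $G_{\ba,i}$. So Proposition \ref{Zero}, with $J=\lfloor p/Q_k\rfloor$, gives
\begin{equation}\label{lower}
\dim V\geq JL^k\gg_kpL^k.
\end{equation}

We turn to an upper bound for $\dim V$. Let $\mathcal C_0$ consist of those $c\in\mathcal C$ for which
\begin{equation}\label{conditions}
\sum_{\ba\in A^k}c_{\ba}(y)P(y,\ba)^T\ba^{\be}\,\partial^jP(y,\ba)^{-t}=0
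\end{equation}
for all $\be\in\{0,\ldots,L-1\}^k$ and $0\leq j<M$. By Lemma \ref{Growth}, it is enough to impose $O_k(ML^{k-1})$ of these equations. Since $T=t+M$, the left side of each is a polynomial of degree less than $D+2kM\ll_kD$. So by (\ref{MD}),
\begin{equation}\label{codim}
\dim\mathcal C/\mathcal C_0\ll_kMDL^{k-1}\ll_k\kappa pL^k.
\end{equation}

Identify $\FF_p^{L^k}$ with the space of polynomials $w\in\FF_p[\bu]$ of degree less than $L$ in each variable, so that $w\cdot(\ba^{\be})_{\be}=w(\ba)$. For $\beta\in B'$, let $e_\beta(u)$ be the product of $u-\alpha$ over those $\alpha$ for which $(\alpha,\beta)$ is exceptional. Let $U_\beta$ be the subspace of those $w$ which are divisible by $e_\beta(u_1)\cdots e_\beta(u_k)$. As $\deg e_\beta\leq r$, the codimension of $U_\beta$ is at most
\[\rho=krL^{k-1}.\]
We claim that
\begin{equation}\label{vanish}
(y-\beta)^M\mid w\cdot F_c\qquad(c\in\mathcal C_0,\ \beta\in B',\ w\in U_\beta).
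\end{equation}
If $\ba\in A^k$ and $w(\ba)\neq0$, then no coordinate of $\ba$ forms an exceptional pair with $\beta$. Hence $P(\beta,\ba)\neq0$, and $P(\beta,\ba)^{-t}=(-\sigma)^k$ by Euler's criterion. Since $M<p$, Taylor's formula gives
\[(-\sigma)^k\equiv\sum_{j<M}\frac{(\beta-y)^j}{j!}\,\partial^jP(y,\ba)^{-t}\pmod{(y-\beta)^M}\]
in the ring of rational functions regular at $\beta$. Multiply this by $c_{\ba}(y)P(y,\ba)^Tw(\ba)$ and sum over $\ba$. The right side vanishes by (\ref{conditions}), and this proves (\ref{vanish}).

Let $V_0=\{F_c:c\in\mathcal C_0\}$, and let $s$ be the dimension of its span over $K$. Choose $s$ elements of $V_0$ as rows and $s$ coordinates as columns so that the resulting matrix has non-zero determinant. This determinant has degree at most $2kps$. For $\beta\in B'$, the span of the chosen coordinate vectors meets $U_\beta$ in dimension at least $s-\rho$. So by (\ref{vanish}), after an invertible column operation over $\FF_p$, at least $s-\rho$ columns are divisible by $(y-\beta)^M$. Therefore
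\[|B'|M(s-\rho)\leq2kps.\]
As $|B'|M\geq4kp$, we get $s\leq2\rho$. Projection to the $s$ chosen coordinates is injective on $V_0$, so over $\FF_p$ we have $\dim V_0\leq2kps\leq4kp\rho$.

Combining this with (\ref{lower}) and (\ref{codim}), we find
\[pL^k\ll_k\dim V\leq\dim\mathcal C/\mathcal C_0+\dim V_0\ll_k\kappa pL^k+rpL^{k-1}.\]
If $\kappa$ is small enough, this forces $r\gg_kL$, that is, $R\gg_kLn$. Since $L\geq\kappa^{-1/2}/2$, a further decrease of $\kappa$ gives $R-2n\gg_kLn$. We fix such a $\kappa$. Then
\[R-2n\gg_k\lambda n^2\gg_k\lr{\frac{n^2}{p}}^{1/(k-1)}n^2,\]
as required.
\end{proof}

\section{Intervals and ternary sums}

It remains to pass from the product of the two symbols to the pair. For $x\neq-a,-b$, the indicator function of the pattern $(\sigma_1,\sigma_2)$ equals
\begin{equation}\label{indicator}
\frac12\,\mathbf 1\big[\chi((x+a)(x+b))=\sigma_1\sigma_2\big]+\frac{\sigma_1\chi(x+a)+\sigma_2\chi(x+b)}{4}.
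\end{equation}
Theorem \ref{Binary} bounds the mean of the first term from below. The loss in that bound can be made an arbitrarily small power of $p$, whereas Burgess' estimate saves a fixed power in the second term.

\begin{proof}[Proof of Theorem \ref{Intervals}]
Fix $k\geq50$ so large that
\[\frac{k}{3k-1}<\frac13+\eps\qquad\text{and}\qquad\frac1{k-1}\leq\eps.\]
Let $A$ consist of the first $\lfloor N/2\rfloor$ elements of $I$, and let $B=\{0,\ldots,\lfloor N/2\rfloor-1\}$. Then $A+B\subset I$, and each $x\in I$ has at most $|B|$ representations $x=\alpha+\beta$. For large $p$, Theorem \ref{Binary} applies with $n=\min(\lfloor N/2\rfloor,\lfloor\sqrt p\rfloor)$. It shows that the number of $x\in I$ with $\chi((x+a)(x+b))=\sigma_1\sigma_2$ is
\[\gg_kN\min\lr{1,\frac{N^2}{p}}^{1/(k-1)}.\]
Since $N\geq p^{1/3}$ and $k\geq50$, the last expression is at least $Np^{-1/147}$.

On the other hand, Theorem \ref{Burgess} with $r=6$ bounds the sums of $\chi(x+a)$ and $\chi(x+b)$ over $I$ by $O(Np^{-1/144}\log p)$. The points $-a$ and $-b$ contribute $O(1)$. So when (\ref{indicator}) is summed over $I$, the first term dominates for large $p$. The theorem follows because $1/(k-1)\leq\eps$.
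\end{proof}

\begin{proof}[Proof of Theorem \ref{Ternary}]
Fix $k\geq2$ with $2/(k-1)\leq\eps$, and let $n=\lfloor\delta\sqrt p\rfloor$. As $k/(3k-1)<1/2$, Theorem \ref{Binary} applies for large $p$ to the sets $A+\gamma$ and $B$, for each $\gamma\in C$. Hence the first term of (\ref{indicator}), summed over all triples with $x=\alpha+\beta+\gamma$, contributes
\[\gg_k\delta^{2/(k-1)}|A||B||C|\geq\delta^\eps|A||B||C|.\]
By Theorem \ref{Hanson}, applied with $A+a$ and with $A+b$ in place of $A$, the second term contributes $o(|A||B||C|)$. So do the at most $2|A||B|$ triples whose sum is $-a$ or $-b$. This completes the proof.
\end{proof}

\end{document}
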